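\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\res}{res}

\title[The Super Mumford Form with Punctures and Nodes]{The Super Mumford Form with Arbitrary Punctures and Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit formula, up to sign, for the super Mumford form $\mu$ near every point of the compactified moduli space of super Riemann surfaces. It holds for every genus, every spin structure and any number of Ramond and Neveu-Schwarz punctures. Diroff's formula in the Ramond case requires more than $6g-6$ punctures and the local freeness of certain direct images. We remove both hypotheses, and show that the second fails at every point of the moduli space. We also prove that $\mu$ factorizes at Ramond nodes, the type of node for which Felder, Kazhdan and Polishchuk left factorization as a conjecture.
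\end{abstract}

\maketitle

\section*{Introduction}

The integrands of superstring perturbation theory are built from a holomorphic object on the moduli space of super Riemann surfaces. Its bosonic model is the Mumford form on $\mathcal{M}_g$, which Beilinson and Manin \cite{BM} wrote out in terms of differentials on the curve. For a family $\pi:X\to S$ of super Riemann surfaces with relative Berezinian $\w$, Voronov \cite{Vor} constructed a canonical isomorphism
$$
\lambda_{3/2}\cong\lambda_{1/2}^{5},\qquad \lambda_{j/2}=\Ber R\pi_*\w^j .
$$
The corresponding section $\mu$ is the super Mumford form. He expressed it through bases of the sheaves $R^i\pi_*\w^j$; see also \cite{RSV}. Witten \cite[Appendix C]{Wit13} described its role when there are Ramond punctures.

Diroff \cite{Dir} extended Voronov's formula to punctured surfaces of genus $g\geq2$. With $n_R$ Ramond punctures he assumes that $n_R>6g-6$ and that $R^i\pi_*\w^j$ is locally free for $-2\leq j\leq 1$. With Neveu-Schwarz punctures he assumes an odd spin structure and, again, local freeness. These assumptions are serious. Felder, Kazhdan and Polishchuk \cite{FKP1} showed that $\pi_*\w$ is not locally free on the odd component of unpunctured supermoduli space. We show below that $R^1\pi_*\oo$ is nowhere locally free on the moduli space when $g\geq1$ and $n_R>0$. So the Ramond formula of \cite{Dir} applies to special families, such as those over a purely even base, but to no open subset of the moduli space.

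Much has been learned about $\mu$ since \cite{Dir}. In \cite{FKP2} its poles on the compactified moduli space $\Mbar$ are determined for all punctures. For unpunctured curves, that paper also proves that $\mu$ factorizes at Neveu-Schwarz nodes, and it leaves the Ramond analogue as a conjecture. Explicit calculations are known in low genus \cite{Wit13,FKP3}. In genus zero, Cacciatori, Grushevsky and Voronov \cite{CGV} treat Neveu-Schwarz punctures, and Donagi \cite{Don2} finds $\mu$ up to a constant for four Ramond punctures; \cite{Don2} also reports further genus zero Ramond calculations by the authors of \cite{CGV}. The measures of \cite{DO,Don1} use $\mu$ as an ingredient in higher genus.

In this paper we obtain a formula with no hypothesis other than stability. Near any point of $\Mbar$ it reads
$$
\mu=\pm\frac{1}{t_1\cdots t_h}\,\frac{\Ber M_2\,\Ber M_3}{(\Ber M_1)^4\,\Ber M_4}\;d_{3/2}\,d_{1/2}^{-5}\,\delta_N .
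$$
Here $t_1,\dots,t_h$ are gluing parameters of the Neveu-Schwarz nodes, and the $M_i$ are finite invertible matrices formed from chosen sections. The remaining factors are generators of the relevant line bundles. As in \cite{Vor,Dir}, the formula is local on the moduli space and is explicit in the sense that it is written in terms of chosen sections.

We then prove a factorization law at Ramond nodes. If $t\,|\,\tau$ are the gluing parameters and $\tilde\mu$ is the form of the normalized surface, the leading term of $\mu$ is $\pm\frac12\tilde\mu\,[dt/t\,|\,d\tau]$. This is a Ramond analogue of \cite[Theorem C]{FKP2}. The constant depends on identifications that are spelled out in Section \ref{gluing}. We have not compared them with the normalizations used for the conjecture in \cite{FKP2}.

The plan of comparing Berezinians through multiplication by one section of $\w$ comes from \cite{Vor,Dir}, and meromorphic sections are used in this way in \cite{FKP2}. We allow enough poles to kill all higher cohomology. Serre duality then says that a space of sections is Lagrangian for an odd residue pairing, and its contribution is the square of a single minor. This replaces the left inverses of residue matrices in \cite{Dir}. The linear algebra is that of restricting a half-density to a Lagrangian, familiar from Batalin--Vilkovisky geometry \cite{Sch}.

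Section 1 fixes notation and recalls the definition of $\mu$. Section 2 treats smooth families and leads to Theorem \ref{main1}. Section 3 treats nodes and contains Theorems \ref{main2} and \ref{main3}. Three elementary lemmas are proved in the appendix.

\section{Stable Super Riemann Surfaces and Other Preliminaries}

\subsection{Conventions}

We work with complex analytic superspaces, and shrink the base $S$ around a chosen point $o$ whenever convenient. Modules are left modules and bases are homogeneous. A basis $\Bb$ determines a generator $[\Bb]$ of the Berezinian. If $\Bb'=M\Bb$, with coefficients on the left and even elements listed first, then $[\Bb']=\Ber M\,[\Bb]$. We often omit the tensor sign between line bundles.

The standard identifications of Berezinians involve signs that depend on ordering conventions. We do not track them, and write $\doteq$ for equality up to a locally constant sign.

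\subsection{Punctures}\label{punctures}

A family of super Riemann surfaces is a proper family $\pi:X\to S$ of supermanifolds of dimension $1|1$ with a distribution $\Dd$ of the following kind. In suitable coordinates $x\,|\,\theta$, called \emph{superconformal}, $\Dd$ is generated by $D=\partial_\theta+\theta\partial_x$. The exception is along the \emph{Ramond divisor} $R$, where $R=\{x=0\}$ and $D=\partial_\theta+x\theta\partial_x$. On each of the $n_R=2r$ components of $R$, the superconformal coordinate $\theta$ is unique up to sign and the addition of an odd function from the base \cite{Wit15}, \cite[Lemma A.1]{Dir}.

The $n_{NS}$ Neveu-Schwarz punctures are disjoint sections avoiding $R$. Each defines a divisor $\{x=0\}$ in superconformal coordinates centered at it, and $N$ is the sum of these divisors. We always assume $2g-2+n_{NS}+n_R>0$.

It is convenient to use the even line bundle $K=\Pi\w$. We denote sections of $K$ and $\w$ by the same symbols, so $[dx\,|\,d\theta]$ is an even generator of $K$. The fiber $X_o$ has structure sheaf $\oo_C\oplus\Pi L$, where $C$ is a curve and $L^2\cong\Omega_C(R)$. The reduction of $K$ to $C$ is $\Omega_C\otimes L^{-1}$. Put
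$$
\Aa=K^{-2}(-2R-N),\qquad \Gg=K\otimes\Aa^{-1}=K^3(2R+N).
$$
Superconformal vector fields preserving the punctures are identified with sections of $\Aa$. A field congruent to $fD^2$ modulo $\Dd$ corresponds to $f[dx\,|\,d\theta]^{-2}$, or to $fx^2[dx\,|\,d\theta]^{-2}$ near $R$. Stability gives $H^0(X_o,\Aa)=0$, and hence $H^1(X_o,\Gg)=0$.

\subsection{Nodes}\label{nodes}

We use the following facts from \cite{FKP2}, whose local theory goes back to Deligne. Stable super Riemann surfaces with punctures form a smooth Deligne--Mumford superstack $\Mbar$. Let $S$ be a chart of $\Mbar$. The dualizing sheaf $\w$ is flat over $S$ and commutes with base change. Near each node of $X_o$ the family has one of two forms, where $t$ is a coordinate on $S$.

At a \emph{Ramond node}, $z_1z_2=t$ and there is one odd coordinate $\theta$. The distribution is generated by $\partial_\theta+\theta(z_1\partial_{z_1}-z_2\partial_{z_2})$. The sheaf $K$ is invertible, with generator $z_1^{-1}[dz_1\,|\,d\theta]$.

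At a \emph{Neveu-Schwarz node},
$$
z_1z_2=-t^2,\qquad z_1\theta_2=t\theta_1,\qquad z_2\theta_1=-t\theta_2,\qquad\theta_1\theta_2=0 .
$$
The sheaf $K$ is generated by
$$
s_1=[dz_1\,|\,d\theta_1],\qquad s_2=[dz_2\,|\,d\theta_2]=\frac{t}{z_1}s_1,\qquad s_0=\frac{\theta_1}{z_1}s_1=-\frac{\theta_2}{z_2}s_2 .
$$
On $X_o$ its stalk is $\C\{z_1\}s_1\oplus\C\{z_2\}s_2\oplus\oo_Cs_0$. The square of $K$ extends from the smooth locus to a line bundle, written $K^2$, with generator $e=s_1^2/z_1$. The products are
\begin{equation}\label{table}
s_1^2=z_1e,\quad s_2^2=-z_2e,\quad s_1s_2=te,\quad s_0s_1=\theta_1e,\quad s_0s_2=\theta_2e,\quad s_0^2=0 .
\end{equation}

We put $K^3=K^2\otimes K$ and define $\Aa$ and $\Gg$ as before. The boundary $\Delta=\Delta_{NS}+\Delta_R$ is cut out by the product of the parameters $t$. We still have $H^1(X_o,\Gg)=0$, and the Kodaira--Spencer map and duality give
\begin{equation}\label{KS}
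\mathcal{T}_S(-\log\Delta)\cong R^1\pi_*\Aa,\qquad \Omega^1_S(\log\Delta)\cong\Pi\,\pi_*\Gg .
\end{equation}

\subsection{Divisors, Residues and Serre Duality}

Write $B(\mathcal{F})=\Ber R\pi_*\mathcal{F}$ for a coherent sheaf flat over $S$. This line bundle is defined whether or not the $R^i\pi_*\mathcal{F}$ are locally free. It commutes with base change, is multiplicative in exact sequences, and satisfies $B(\Pi\mathcal{F})=B(\mathcal{F})^{-1}$.

A \emph{prime divisor} is a relative divisor $Y$ in the smooth locus, given by $x=0$ in some relative coordinates $x\,|\,\theta$. These need not be superconformal. Put
$$
\beta(Y)=\Ber\pi_*\oo_Y,\qquad\delta_Y=[1\,|\,\theta]\in\beta(Y).
$$
We extend $\beta$ and $\delta$ multiplicatively to integer combinations of disjoint prime divisors.

Suppose that $\Ll$ is an even line bundle near $Y$, with generator $\sigma$. Then $[\sigma\,|\,\theta\sigma]\mapsto\delta_Y$ identifies $B(\Ll|_Y)$ with $\beta(Y)$. This does not depend on $\sigma$, because multiplication by an even unit $f_0+f_1\theta$ has a triangular matrix with both diagonal entries $f_0$ (see \cite{Vor}, \cite[Lemma B.1]{Dir}). Adding or removing one prime divisor at a time, we obtain isomorphisms
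$$
\iota_Y:B(\Ll(Y))\cong B(\Ll)\,\beta(Y).
$$

The residue of $x^{-1}(f_0+f_1\theta+O(x))[dx\,|\,d\theta]$ along $Y$ is $f_1$. We normalize Serre duality so that the trace of the class of a polar part is its residue. It gives $B(K\otimes\Ll^{-1})\cong B(\Ll)^{-1}$, and in particular
$$
\lambda:=\lambda_{1/2}=B(\w)=B(K)^{-1}\cong B(\oo).
$$
By Lemma \ref{iota}, the maps $\iota_Y$ are natural in $\Ll$, additive in $Y$ and compatible with Serre duality, all up to sign.

\subsection{The Super Mumford Isomorphism}\label{defmu}

Suppose that the fibers are smooth or have only Ramond nodes. Let $\nu$ be an even meromorphic section of $K$ that generates $K$ at the nodes. Suppose that its divisor $Y$ is a combination of disjoint prime divisors, each equal to or disjoint from each component of $R+N$. Then $K^j\cong\oo(jY)$, so $B(K^j)\cong\lambda\,\beta(Y)^j$. For $j=1$, Serre duality turns this into
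$$
\kappa_\nu:\beta(Y)\cong\lambda^{-2}.
$$
For $j=3$ we then get $B(K^3)\cong\lambda^{-5}$, which is the super Mumford isomorphism. For smooth families it is independent of $\nu$ \cite{Vor,FKP2}; see Lemma \ref{indep}. The construction commutes with base change, so on a chart of $\Mbar$ it extends the isomorphism across $\Delta_R$.

For superconformal $\theta$ the generator $\delta_R^2$ is independent of choices, and it trivializes $\beta(R)^2$. Hence
$$
B(\Gg)\cong B(K^3)\,\beta(R)^2\beta(N)\cong\lambda^{-5}\beta(N).
$$
The \emph{super Mumford form} $\mu$ is the resulting trivialization of $B(\Gg)^{-1}\lambda^{-5}\beta(N)$. On the moduli space, $B(\Gg)^{-1}$ is the Berezinian of the cotangent bundle by \eqref{KS}. The bundle $\beta(N)^{-1}$ is the product of the restrictions of $\w$ to the Neveu-Schwarz punctures. Diroff writes $\lambda_{-1}$ for $\lambda_{3/2}$, using Serre duality; by Lemma \ref{iota} this gives the same form.

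Concretely, let $d$ generate $\lambda$ and let $y$ generate $\beta(Y)$. Then
\begin{equation}\label{concrete}
\mu\doteq a^3f^{-1}d^{-5}\delta_N,\quad\text{where}\quad\kappa_\nu(y)=a\,d^{-2},\quad f=d\,y^3\delta_R^2\delta_N\in B(\Gg).
\end{equation}

\section{The Smooth Case}

In this section $\pi:X\to S$ is a family of smooth super Riemann surfaces with punctures, over an arbitrary base.

\subsection{The Failure of Local Freeness}

We first explain why bases of the $R^i\pi_*\w^j$ cannot be used. The argument adapts that of \cite{FKP1} for $n_R=0$. A related obstruction appears in \cite[Appendix A]{Wit15}.

\begin{prop}
If $g\geq1$ and $n_R>0$, then $R^1\pi_*\oo$ is not locally free at any point of the moduli space of smooth punctured super Riemann surfaces.
\end{prop}

\begin{proof}
Since $\chi(L)=r>0$, there is a nonzero $\xi\in H^0(C,L)$. Multiplication by $\xi$ maps $H^1(L^{-1})$ onto $H^1(\oo_C)\neq0$. Choose $\varphi\in H^1(L^{-1})$ with $\xi\varphi\neq0$. Represent it by a function $\varphi(x)$ on a punctured disc around an unmarked point, using superconformal coordinates $x\,|\,\theta$.

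Let $\eta$ be an odd parameter. Reglue the disc by the superconformal map $1+\eta\varphi(x)(\partial_\theta-\theta\partial_x)$, obtaining a family $X'$ over $\C[\eta]$. The connecting map of
$$
0\longrightarrow\eta\,\oo_{X_o}\longrightarrow\oo_{X'}\longrightarrow\oo_{X_o}\longrightarrow0
$$
sends the odd function $\xi$ to $\pm\eta\,\xi\varphi\neq0$. Therefore $\dim H^1(\oo_{X'})<2\dim H^1(\oo_{X_o})$. But $H^1(\oo_{X'})/\eta H^1(\oo_{X'})=H^1(\oo_{X_o})$, so $H^1(\oo_{X'})$ is not free over $\C[\eta]$. Since $R^1\pi_*$ commutes with base change, the proposition follows.
\end{proof}

\subsection{A Riemann--Roch Calculation}\label{RR}

Let $E=R+N+E'$ be a sum of disjoint prime divisors, and put
$$
\Ll_j=K^j(jE),\qquad V_j=\pi_*\Ll_j\quad(j=1,2,3),\qquad U=\pi_*\Gg .
$$
Let $\nu$ be an even section of $V_1$. We call $(E,\nu)$ \emph{admissible} if $H^1(X_o,\Ll_j)=0$ for $j=1,2,3$, and the zero divisor $Z$ of $\nu$ is a sum of disjoint prime divisors not meeting $E$. As a meromorphic section of $K$, such a $\nu$ has divisor $Z-E$.

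\begin{lem}\label{exist}
If $\deg E\geq g+1+r$, there is a $\nu$ for which $(E,\nu)$ is admissible.
\end{lem}

\begin{proof}
The reduction of $\Ll_1$ is $\ell=\Omega_C\otimes L^{-1}(E)$, of degree
$$
n=g-1-r+\deg E\geq2g.
$$
On $X_o$ we have $\Ll_j=\ell^j\oplus\Pi(\ell^j\otimes L)$, and both summands have degree greater than $2g-2$. So $H^1$ vanishes, and $V_j$ is locally free and commutes with base change. The bundle $\ell$ has no base points, so a general section has simple zeros, none on $E$. Lift it to an even section $\nu$ of $V_1$. By the implicit function theorem, its zero divisor is a sum of disjoint prime divisors.
\end{proof}

Fix an admissible pair, and put $n=\deg Z$ and $m=n+\deg E$. By Riemann--Roch, $V_j$ has rank $jn+1-g\,|\,jn+r$. In particular $V_1$ has rank $p\,|\,m-p$, where $p=n+1-g$.

\subsection{Bases and Matrices}\label{bases}

Let $Y_1,\dots,Y_m$ be the components of $Z+E$, with those of $Z$ first. Choose coordinates $x_k\,|\,\theta_k$ with $Y_k=\{x_k=0\}$, superconformal along $R$. There are even units $f_k$ such that $\nu=x_kf_k[dx_k\,|\,d\theta_k]$ for $k\leq n$ and $\nu=x_k^{-1}f_k[dx_k\,|\,d\theta_k]$ for $k>n$. Set
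$$
\sigma_k=\sqrt{f_k}\,[dx_k\,|\,d\theta_k]\quad(k\leq n),\qquad\sigma_k=x_k^{-1}\sqrt{f_k}\,[dx_k\,|\,d\theta_k]\quad(k>n).
$$
Then $\sigma_k$ generates $\Ll_1$ near $Y_k$, and in both cases
\begin{equation}\label{darboux}
\sigma_k^2/\nu=x_k^{-1}[dx_k\,|\,d\theta_k].
\end{equation}
We expand a section $\varphi$ of $V_j$ near $Y_k$ as
$$
\varphi=\big(\varphi^{k,0}+\varphi^{k,1}\theta_k+O(x_k)\big)\,\sigma_k^j ,
$$
with $\varphi^{k,0}$ and $\varphi^{k,1}$ functions on $S$.

\subsection*{Basis for $V_1$}
Take any basis $\Bb_1=\{\varphi_1,\dots,\varphi_p\,|\,\varphi_{p+1},\dots,\varphi_m\}$. For a subset $I\subset\{1,\dots,m\}$ with $p$ elements, define the $m\times m$ matrix
\begin{equation}\label{M1}
M_1=\big(\,\varphi_a^{k,0}\ (k\in I)\ \big|\ \varphi_a^{k,1}\ (k\notin I)\,\big),
\end{equation}
whose rows are indexed by $a$.

\subsection*{Bases for $V_2$ and $V_3$}
The vanishing of $H^1$ gives exact sequences
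\begin{equation}\label{seq23}
0\longrightarrow V_{j-1}\overset{\nu}{\longrightarrow}V_j\longrightarrow\pi_*(\Ll_j|_Z)\longrightarrow0\qquad(j=2,3).
\end{equation}
So we can choose bases
$$
\Bb_2=\nu\Bb_1\cup\{\chi_1,\dots,\chi_n\,|\,\chi_{n+1},\dots,\chi_{2n}\},\quad
\Bb_3=\nu\Bb_2\cup\{\psi_1,\dots,\psi_n\,|\,\psi_{n+1},\dots,\psi_{2n}\}.
$$
The $2n\times2n$ matrices
\begin{equation}\label{M23}
M_2=\big(\chi_a^{k,0}\,\big|\,\chi_a^{k,1}\big)_{k\leq n},\qquad M_3=\big(\psi_a^{k,0}\,\big|\,\psi_a^{k,1}\big)_{k\leq n}
\end{equation}
are invertible.

\subsection*{Basis for $U$}
Take any basis $\Bb_U$. There is an exact sequence
\begin{equation}\label{seq4}
0\longrightarrow U\longrightarrow V_3\longrightarrow\pi_*(\Ll_3/\Gg)\longrightarrow0 .
\end{equation}
The last term has the basis of polar parts $x_k^i\sigma_k^3$ and $x_k^i\theta_k\sigma_k^3$, for $k>n$ and $0\leq i<c_k$. Here $c_k$ is $1$, $2$ or $3$ according as $Y_k$ lies in $R$, $N$ or $E'$. Adjoin lifts of these polar parts to $\Bb_U$ to get a second basis $\Bb_3'$ of $V_3$, and define $M_4$ by
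\begin{equation}\label{M4}
\Bb_3=M_4\,\Bb_3' .
\end{equation}
Its Berezinian does not depend on the lifts.

Finally, using $\iota_E:\Ber V_1\cong\lambda^{-1}\beta(E)$, we define generators
\begin{equation}\label{gens}
d_{1/2}=[\Bb_1]^{-1}\delta_E\in\lambda,\qquad d_{3/2}=[\Bb_U]^{-1}\in B(\Gg)^{-1}.
\end{equation}
Thus $d_{1/2}$ comes from the two-term complex $\pi_*\w(E)\to\pi_*(\w(E)|_E)$, which represents $R\pi_*\w$. If $\Bb_U$ corresponds to the differentials of coordinates on the moduli space, then $d_{3/2}$ is the coordinate volume element.

\subsection{The First Short Exact Sequence}

Consider
$$
0\longrightarrow\oo(-E)\overset{\nu}{\longrightarrow}\Ll_1\longrightarrow\Ll_1|_{Z+E}\longrightarrow0,
$$
and put $W=\pi_*(\Ll_1|_{Z+E})$. It has the basis $w_k^0=\sigma_k$, $w_k^1=\theta_k\sigma_k$, and carries the odd pairing
$$
\langle w,w'\rangle=\sum_{k=1}^m\res_{Y_k}\frac{ww'}{\nu}.
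$$
By \eqref{darboux},
\begin{equation}\label{pairing}
\langle w_k^0,w_k^1\rangle=\langle w_k^1,w_k^0\rangle=1,\quad\text{and all other pairings of basis vectors vanish.}
\end{equation}

Serre duality gives $H^0(X_o,\oo(-E))=0$ and $R^1\pi_*\oo(-E)\cong\Pi V_1^*$. So the cohomology sequence is
\begin{equation}\label{seq1}
0\longrightarrow V_1\longrightarrow W\longrightarrow\Pi V_1^*\longrightarrow0 .
\end{equation}
The connecting map sends $w$ to the class of the polar part $w/\nu$. As a functional on $V_1$, this class is $\pm\langle w,\cdot\,\rangle$. In particular $V_1$ is isotropic. By Lemma \ref{lagr} we can choose $I$ so that $M_1$ is invertible.

\begin{prop}\label{key}
For every such $I$,
$$
\kappa_\nu(\delta_Z\delta_E^{-1})\doteq(\Ber M_1)^{-2}\,d_{1/2}^{-2}.
$$
\end{prop}

\begin{proof}
Split the basis of $W$ into
$$
\mathcal{C}'=\{w_k^0\ (k\in I)\,|\,w_k^1\ (k\notin I)\},\qquad
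\mathcal{C}''=\{w_k^0\ (k\notin I)\,|\,w_k^1\ (k\in I)\}.
$$
Let $W''$ be the span of $\mathcal{C}''$. The basis $\widehat\Bb=M_1^{-1}\Bb_1$ of $V_1$ is congruent to $\mathcal{C}'$ modulo $W''$. This has two consequences.

First, $\widehat\Bb\cup\mathcal{C}''$ differs from $\mathcal{C}'\cup\mathcal{C}''$ by a unipotent matrix. So it defines the generator $\pm\delta_Z\delta_E$ of $\Ber W$. Second, $W''$ is isotropic, so \eqref{pairing} shows that the image of $\mathcal{C}''$ in $\Pi V_1^*$ is dual to $\widehat\Bb$, up to order and signs.

Under the isomorphism $\Ber W\cong\Ber V_1\otimes\Ber\Pi V_1^*\cong(\Ber V_1)^2$ given by \eqref{seq1}, we therefore have
$$
\delta_Z\delta_E\doteq[\widehat\Bb]^2=(\Ber M_1)^{-2}[\Bb_1]^2=(\Ber M_1)^{-2}d_{1/2}^{-2}\delta_E^2 .
$$
By Lemma \ref{iota}, this isomorphism $\beta(Z+E)\cong\lambda^{-2}\beta(E)^2$ is, up to sign, $\kappa_\nu$ tensored with the identity of $\beta(E)^2$. Cancelling $\delta_E^2$ gives the result.
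\end{proof}

\subsection{The Remaining Sequences and a Formula for $\mu$}

The sequences \eqref{seq23} give
$$
[\Bb_3]\doteq\Ber M_2\,\Ber M_3\,[\Bb_1]\,\delta_Z^2=\Ber M_2\,\Ber M_3\;d_{1/2}^{-1}\delta_E\delta_Z^2 .
$$
In \eqref{seq4} the basis of polar parts defines the generator $\delta_R\delta_N^2\delta_{E'}^3=\delta_E^3\delta_R^{-2}\delta_N^{-1}$. Hence
$$
[\Bb_3]\doteq\Ber M_4\;d_{3/2}^{-1}\,\delta_E^3\delta_R^{-2}\delta_N^{-1}.
$$
We equate these using Lemma \ref{iota}. The isomorphism
$$
B(\Gg)\cong B(K)\,\beta(Z-E)^2\beta(R)^2\beta(N)
$$
defined by $\nu^2$ then takes $d_{3/2}^{-1}$ to
$$
\pm\frac{\Ber M_2\,\Ber M_3}{\Ber M_4}\;d_{1/2}^{-1}\,(\delta_Z\delta_E^{-1})^2\,\delta_R^2\,\delta_N .
$$
To obtain the isomorphism of Section \ref{defmu}, we apply $\kappa_\nu$ to both factors $\delta_Z\delta_E^{-1}$ and send $\delta_R^2$ to $1$. Proposition \ref{key} now proves the following.

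\begin{thm}\label{main1}
Let $\pi:X\to S$ be any family of smooth super Riemann surfaces of genus $g$ with $n_{NS}$ Neveu-Schwarz and $n_R$ Ramond punctures, where $2g-2+n_{NS}+n_R>0$. Near every point of $S$ there are an admissible pair $(E,\nu)$ and a set $I$ for which $M_1$ is invertible. For all such choices,
$$
\mu\doteq\frac{\Ber M_2\,\Ber M_3}{(\Ber M_1)^4\,\Ber M_4}\;d_{3/2}\,d_{1/2}^{-5}\,\delta_N ,
$$
with the matrices \eqref{M1}, \eqref{M23}, \eqref{M4} and the generators \eqref{gens}.
\end{thm}

If $n_{NS}+r\geq g+1$, Lemma \ref{exist} allows $E=R+N$, so no auxiliary divisor is needed. This covers genus zero, and also the whole range $n_R>6g-6$, $g\geq2$, of \cite{Dir}.

\subsection{An Example}

Take $g=0$, $n_R=4$ and $n_{NS}=0$. Let $P=\prod_{i=1}^4(z-z_i)$, let $\Dd$ be generated by $\partial_\theta+P\theta\partial_z$, and put $\varpi=[dz\,|\,d\theta]/P$. For $E=R$, the sections of $V_j$ are $(\phi+\chi\theta)\varpi^j$ with $\phi,\chi$ polynomials, $\deg\phi\leq j$ and $\deg\chi\leq j+1$. Take $\nu=(z-b)\varpi$ with $P(b)\neq0$. Use the monomial basis of $V_1$, the complements $\{\varpi^j\,|\,\theta\varpi^j\}$ for $j=2,3$, and $\Bb_U=\{P\theta\varpi^3\}$.

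We use the coordinate $\theta$ at all five roots $y_k$ of $F=(z-b)P$. The superconformal coordinate on the $i$th puncture is $\sqrt{P'(z_i)}\,\theta$. So in the last step of the proof, $\delta_R^2$ goes to $\prod_iP'(z_i)$ instead of $1$.

At $y_k$ we have $\varpi=\pm F'(y_k)^{-1/2}\sigma_k$. The two blocks of $M_1$ are thus weighted Vandermonde matrices. The squared determinant of each is $\pm\prod_{k\in I,\,l\notin I}(y_k-y_l)^{-1}$, so $(\Ber M_1)^2=\pm1$. In each of $M_2,M_3,M_4$, the even and odd blocks have the same determinant up to sign. Finally, $d_{1/2}\doteq[1\,|\,\theta,z\theta]\in B(\oo)$, and $\Bb_U$ is the quadratic differential $dz^2/P$. Therefore
$$
\mu\doteq\Big(\prod_iP'(z_i)\Big)\sum_i\frac{dz_i}{P'(z_i)}\otimes[1\,|\,\theta,z\theta]^{-5}.
$$
This agrees with \cite[Proposition 2]{Don2}, and shows that the constant there is $\pm1$ in our normalization.

\section{The Nodal Case}

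Now let $S$ be a chart of $\Mbar$ and let $o$ be any point of it. The form $\mu$ is defined on $S\setminus\Delta$, and we describe it near $o$.

\subsection{Bases at a Neveu-Schwarz Node}\label{nsbases}

Choose $E=R+N+E'$ in the smooth locus, with many prime divisors meeting each component of $X_o$. Then $H^1(X_o,\Ll_j)=0$ for $j=1,2,3$, and the even part of $\Ll_1|_{X_o}$ is globally generated. A general section of this even part has simple zeros and is nonzero on $E$ and on both branches of every node. Lift it to an even section $\nu$ of $V_1$, and let $Z$ be its zero divisor away from the nodes.

Put $\Ll_0=\oo$. The maps $\nu:\Ll_{j-1}\to\Ll_j$ are injective on $X_o$, and the $\Ll_j$ are flat. So the cokernels are finite and flat over $S$. Each is the sum of $\Ll_j|_Z$ and one summand $Q_j$ for every Neveu-Schwarz node. Ramond nodes contribute nothing.

Fix a Neveu-Schwarz node. On $X_o$ we have $\nu=a_1s_1+a_2s_2$, with $a_i$ a unit on the $i$th branch. By the description of $K$ in Section \ref{nodes} and by \eqref{table}:
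\begin{itemize}
\item the image of $\oo$ in $K$ has even part of codimension one, and odd part $(z_1,z_2)s_0$;
\item the image of $K$ in $K^2$ has even part $(z_1,z_2)e$, and odd part $\oo_C(a_1\theta_1+a_2\theta_2)e$.
\end{itemize}
Hence $Q_1$ is free over $\oo_S$ with basis $\{s_1\,|\,s_0\}$, and $Q_2$ is free with basis $\{e\,|\,\theta_1e\}$. Also $Q_3=Q_1\otimes K^2$.

Expanding $s_2$ in the basis of $Q_1$ gives $cs_1+s_2+\alpha s_0=v\nu$, with $c,\alpha\in\oo_S$ and $v\in\oo_X$. Restriction to $X_o$ shows that $c$ and $v$ are units. Replace $(z_1,\theta_1,t)$ by $(c^2z_1,c\theta_1,ct)$. This preserves the equations of the node and $s_0$, and it replaces $s_1$ by $cs_1$. We may thus assume that
\begin{equation}\label{normal}
\nu=u\,(s_1+s_2+\alpha s_0),\qquad u\text{ an even unit},\quad\alpha\in\oo_S\text{ odd}.
\end{equation}
In these coordinates put
$$
w^0=\tfrac12\sqrt u\,(s_1-s_2),\qquad w^1=\sqrt u\,s_0 .
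$$
We use the bases
\begin{equation}\label{nodebases}
\{w^0\,|\,w^1\}\text{ of }Q_1,\qquad\{e\,|\,\theta_1e\}\text{ of }Q_2,\qquad\{w^0e\,|\,w^1e\}\text{ of }Q_3 .
\end{equation}

\begin{lem}\label{neck}
Where $t\neq0$, the section $\nu$ has one prime zero divisor $Y$ near the node. It has coordinates $x\,|\,\theta_1$ with $x=z_1+t+\alpha\theta_1$. If $\sigma$ is the generator attached to these coordinates in Section \ref{bases}, then on $Y$
$$
w^0=(-t)^{1/2}\sigma,\qquad w^1=(-t)^{-1/2}\theta_1\sigma
$$
for a suitable choice of $(-t)^{1/2}$.
\end{lem}

\begin{proof}
By \eqref{normal}, $\nu=x\,(u/z_1)\,s_1$. Also $[dx\,|\,d\theta_1]=s_1$, so $\sigma=\sqrt{u/z_1}\,s_1$. On $Y$ we have $z_1=-t-\alpha\theta_1$. Therefore
$$
z_1^{-1/2}=(-t)^{-1/2}\Big(1-\frac{\alpha\theta_1}{2t}\Big),\qquad\theta_1s_1=z_1s_0=-ts_0 .
$$
It follows that $\sigma=(-t)^{-1/2}\sqrt u\,(s_1+\frac12\alpha s_0)$ and $\theta_1\sigma=(-t)^{1/2}\sqrt u\,s_0$. Finally, $\alpha s_0=-s_1-s_2$ on $Y$.
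\end{proof}

\subsection{A Formula for $\mu$ at the Boundary}

We repeat the definitions of Section \ref{bases}, counting each Neveu-Schwarz node as one more component of $Z$. At a node, $\varphi^{k,0}$ and $\varphi^{k,1}$ mean the coordinates of $\varphi$ in the bases \eqref{nodebases}. The sequences \eqref{seq23}, with the $Q_j$ added to the last term, and \eqref{seq4} remain exact. So $M_2$, $M_3$ and $M_4$ are holomorphic and invertible near $o$. The elements $d_{1/2}$ and $d_{3/2}$ generate $\lambda=B(\w)$ and $\Ber\Omega^1_S(\log\Delta)$.

Let $W$ be the direct image of the cokernel of $\nu:\oo(-E)\to\Ll_1$, with the pairing defined by \eqref{pairing}. By Lemma \ref{neck}, this is the residue pairing on $S\setminus\Delta$. So $V_1$ is isotropic there, and hence on all of $S$. The map $V_1\to W$ is injective on the fiber at $o$, because $H^0(X_o,\oo(-E))=0$. The ranks are the same as on $S\setminus\Delta$. Lemma \ref{lagr} therefore gives an $I$ for which $M_1$ is invertible near $o$.

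On $S\setminus\Delta$ the pair $(E,\nu)$ is admissible, so Theorem \ref{main1} applies. Denote its matrices by $M_i^\circ$. Lemma \ref{neck} compares them with the $M_i$, one node at a time.

A node contributes one column to $M_1$. If it is an even column, it is $(-t)^{-1/2}$ times the column of $M_1^\circ$. If it is an odd column, it is $(-t)^{1/2}$ times that column. In both cases the node contributes $(-t)^{1/2}$ to $\Ber M_1^\circ/\Ber M_1$. Next, $[e\,|\,\theta_1e]=\delta_Y$ and $[w^0e\,|\,w^1e]=-t\,\delta_Y$. So the node contributes $1$ to $\Ber M_2^\circ/\Ber M_2$, and $-t$ to $\Ber M_3^\circ/\Ber M_3$. The matrix $M_4$ is unchanged. Altogether each node contributes $-t/t^2$ to the formula, and we have proved the following.

\begin{thm}\label{main2}
Let $o$ be any point of a chart of $\Mbar$, for any $g,n_{NS},n_R$ with $2g-2+n_{NS}+n_R>0$. Let $t_1,\dots,t_h$ be the parameters of the Neveu-Schwarz nodes of $X_o$, normalized by \eqref{normal}. Then near $o$
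$$
\mu\doteq\frac1{t_1\cdots t_h}\,\frac{\Ber M_2\,\Ber M_3}{(\Ber M_1)^4\,\Ber M_4}\;d_{3/2}\,d_{1/2}^{-5}\,\delta_N .
$$
The four matrices are holomorphic and invertible near $o$, including along the boundary.
\end{thm}

Since $d_{3/2}$ has a simple pole along $\Delta$, the polar divisor of $\mu$ is $2\Delta_{NS}+\Delta_R$. This recovers \cite[Theorem B]{FKP2}.

\subsection{Gluing Two Ramond Punctures}\label{gluing}

Let $\tilde X\to\tilde S$ be the universal family over a chart, with coordinates $q$, of a moduli space of smooth stable surfaces. We allow $\tilde X$ to be connected, or to have two components. Let $R_1$ and $R_2$ be two of its Ramond punctures, one on each component in the second case. Choose superconformal coordinates $z_i\,|\,\theta_i$ at $R_i$. We keep the letters $R$ and $N$ for the other punctures, and write $R_{12}=R_1+R_2$. A tilde marks objects attached to $\tilde X$. If there are two components, $\tilde\mu$ is the product of their forms.

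Let $t$ be an even parameter and $\tau$ an odd one. The coordinates
$$
z'=z_1(1+\theta_1\tau),\qquad\theta'=\theta_1+\tau
$$
are again superconformal. Gluing by
$$
z'z_2=t,\qquad\theta_2=i\theta'
$$
gives a family $X$ over $S=\tilde S\times\{t\,|\,\tau\}$. These are the standard charts of $\Mbar$ at a curve whose only node is a Ramond node.

For the rest of this subsection we restrict to $t=0$. Let $\rho:\tilde X\to X$ be the gluing map. It identifies $R_1$ and $R_2$ with $R_0=\{z'=z_2=0\}$, and $\rho^*K=\tilde K(R_{12})$. Put
$$
\delta=[1\,|\,\theta']=[1\,|\,\theta_1]\in\Ber\pi_*\oo_{R_0}.
$$
We regard $\delta$ as a generator of both $\beta(R_1)$ and $\beta(R_2)$. For an even line bundle $\Ll$ on $X$ there are exact sequences
\begin{gather}
0\longrightarrow\Ll\longrightarrow\rho_*\rho^*\Ll\longrightarrow\Ll|_{R_0}\longrightarrow0,\label{plus}\\
0\longrightarrow\rho_*\big(\rho^*\Ll(-R_{12})\big)\longrightarrow\Ll\longrightarrow\Ll|_{R_0}\longrightarrow0.\label{minus}
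\end{gather}
In \eqref{plus} the last map is the difference of the restrictions to $R_1$ and $R_2$. As for prime divisors, $B(\Ll|_{R_0})$ is canonically $\Ber\pi_*\oo_{R_0}$. So a generator $\xi$ of $B(\Ll)$ defines generators
$$
\xi^+=\xi\delta\in B(\rho^*\Ll),\qquad\xi^-=\xi\delta^{-1}\in B(\rho^*\Ll(-R_{12})).
$$
These operations are natural in $\Ll$. Up to sign they commute with $\iota_Y$ for $Y$ away from the node.

\begin{lem}\label{pm}
\emph{(i)} Under $\iota_{R_{12}}$ we have $\xi^-\doteq\xi^+\delta^{-2}$.

\emph{(ii)} Let $\xi^{-1}\in B(K\otimes\Ll^{-1})$ be the Serre dual of $\xi$. Then $(\xi^{-1})^-\doteq(\xi^+)^{-1}$ under Serre duality on $\tilde X$.
\end{lem}

\begin{proof}
(i) The quotient of $\rho_*\rho^*\Ll$ by $\rho_*(\rho^*\Ll(-R_{12}))$ is $\Ll|_{R_0}\oplus\Ll|_{R_0}$. The last terms of \eqref{minus} and \eqref{plus} are the diagonal and the quotient by the diagonal. The resulting change of basis has Berezinian $\pm1$.

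(ii) We have $\rho^*(K\otimes\Ll^{-1})(-R_{12})=\tilde K\otimes\rho^*\Ll^{-1}$. By duality for the finite map $\rho$, the sequence \eqref{minus} for $K\otimes\Ll^{-1}$ is, up to parity, the Serre dual of \eqref{plus} for $\Ll$. The last terms are paired by the residue along $R_1$. Choose generators $\sigma$ and $\sigma'$ of the two bundles with $\sigma\sigma'=[dz'\,|\,d\theta']/z'$. Then $(\sigma,\theta'\sigma)$ is dual to $(\theta'\sigma',\sigma')$, so the two copies of $\delta$ correspond.
\end{proof}

By \eqref{KS}, $B(\Aa)=\Ber\Omega^1_S(\log\Delta)$. Similarly $\rho^*\Aa=\tilde\Aa$ and $B(\tilde\Aa)=\Ber\Omega^1_{\tilde S}$. Write $[dq]$ for the coordinate volume element of $\tilde S$.

\begin{lem}\label{KSlem}
We have $\big([dq]\,[dt/t\,|\,d\tau]\big)^+\doteq2\,[dq]$.
\end{lem}

\begin{proof}
Since $\tilde\Aa$ has no sections on the fibers, \eqref{plus} gives
$$
0\longrightarrow\pi_*(\Aa|_{R_0})\longrightarrow R^1\pi_*\Aa\longrightarrow R^1\tilde\pi_*\tilde\Aa\longrightarrow0 .
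$$
The Kodaira--Spencer class of a vector field on the base is the cocycle of differences of local superconformal lifts. We view $X$ as the union of the neck $z'z_2=t$ and the exterior of two discs in $\tilde X$. They overlap in two annuli.

To lift $\partial_q$ on $\tilde X$, hold $z_i\,|\,\theta_i$ fixed on the two discs and choose any local lifts on the exterior. The same choices give lifts on $X$. So the classes of the $\partial_q$ map to the Kodaira--Spencer classes of $\tilde X$.

In the directions $t$ and $\tau$ the exterior is a product, and we use the constant lifts there. On the neck, lift $t\partial_t$ by holding $z_2,\theta'$ fixed, and lift $\partial_\tau$ by holding $z',z_2,\theta'$ fixed. The differences vanish on the second annulus. On the first annulus put $D=\partial_{\theta'}+z'\theta'\partial_{z'}$. The differences there are, up to sign,
$$
z'\partial_{z'}=D^2\qquad\text{and}\qquad\partial_{\theta'}-\theta_1z'\partial_{z'}=D-(2\theta'-\tau)D^2 .
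$$
Both extend over the first disc. So the classes of $t\partial_t$ and $\partial_\tau$ come from the elements $\pm D^2$ and $\pm(2\theta'-\tau)D^2$ of $\pi_*(\Aa|_{R_0})$. These form a basis, whose Berezinian generator is $\pm\frac12\delta$. Hence $[\partial_q]\,[t\partial_t\,|\,\partial_\tau]\doteq\frac12[\partial_q]\,\delta$. Taking inverses proves the lemma.
\end{proof}

\subsection{Factorization at a Ramond Node}

We apply \eqref{concrete} to $X$ and to $\tilde X$. Choose $\nu$ on $X$ as in Section \ref{nsbases}. It generates $K$ at the node. Let $Y$ be its divisor as a meromorphic section of $K$, and restrict to $t=0$.

Let $d$ generate $\lambda=B(\oo)$, and put $\tilde d=d^+$. Let $y$ generate $\beta(Y)$, and define $a$ by $\kappa_\nu(y)=a\,d^{-2}$. This means that $d\,y=a\,d^{-1}$ in $B(K)$.

As a meromorphic section of $\tilde K$, the pullback $\tilde\nu$ has divisor $Y-R_{12}$. Put $\tilde y=y\,\delta^{-2}\in\beta(Y-R_{12})$. By the two parts of Lemma \ref{pm}, we have in $B(\tilde K)$
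$$
\tilde d\,\tilde y\doteq(d\,y)^+\delta^{-2}\doteq(d\,y)^-=a\,(d^{-1})^-\doteq a\,\tilde d^{-1}.
$$
Thus $\kappa_{\tilde\nu}(\tilde y)\doteq a\,\tilde d^{-2}$, with the same function $a$.

Next, $\tilde\Gg=\tilde K^3(2R+2R_{12}+N)=\rho^*\Gg(-R_{12})$. The superconformal generators at the two punctures are $\delta_{R_1}=\delta$ and $\delta_{R_2}=[1\,|\,i\theta']=-i\delta$. So the generators $f$ and $\tilde f$ of \eqref{concrete} satisfy
$$
\tilde f=\tilde d\,\tilde y^3\delta_R^2\,\delta_{R_1}^2\delta_{R_2}^2\,\delta_N\doteq f^+\delta^{-6}\delta^4\doteq f^- .
$$
Lemma \ref{pm}(ii), applied to $\Ll=\Aa$ and $\xi=f^{-1}$, gives $(f^{-1})^+\doteq\tilde f^{-1}$. If $\tilde f^{-1}=b\,[dq]$, then Lemma \ref{KSlem} shows that $f^{-1}\doteq\frac12b\,[dq]\,[dt/t\,|\,d\tau]$. By \eqref{concrete},
$$
\tilde\mu\doteq a^3b\,[dq]\,\tilde d^{-5}\delta_N,\qquad
\mu|_{t=0}\doteq\tfrac12a^3b\,[dq]\,[dt/t\,|\,d\tau]\,d^{-5}\delta_N .
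$$
We have proved the following.

\begin{thm}\label{main3}
Let $X$ be obtained from $\tilde X$ by gluing two Ramond punctures as in Section \ref{gluing}. The node may be separating or not, and there may be any number of further punctures of either type. Let $\tilde d$ generate $\tilde\lambda$ on $\tilde S$. Let $d$ be a generator of $\lambda$ that restricts to $\tilde d\,[1\,|\,\theta_1]^{-1}$ on $t=0$ under \eqref{plus}. If
$$
\tilde\mu=H(q)\,[dq]\;\tilde d^{-5}\delta_N ,
$$
then
$$
\mu\doteq\Big(\tfrac12H(q)+O(t)\Big)\,[dq]\,\Big[\frac{dt}{t}\,\Big|\,d\tau\Big]\;d^{-5}\delta_N ,
$$
where $O(t)$ denotes a holomorphic multiple of $t$.
\end{thm}

The identity holds to all orders in the odd moduli. In particular, the leading coefficient does not depend on the odd gluing parameter $\tau$. The factor $\frac12$ comes from Lemma \ref{KSlem}. It disappears if the odd gluing direction is normalized by the section $\theta'D^2$ of $\Aa$, rather than by the translation $\partial_\tau$.

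\appendix

\section{Three Elementary Lemmas}

\begin{lem}\label{iota}
Up to sign, the isomorphisms $\iota_Y$ have the following properties.
\begin{enumerate}
\item They commute with isomorphisms of even line bundles.
\item We have $\iota_{Y+Y'}=\iota_Y\iota_{Y'}$ whenever any two of the prime divisors involved are equal or disjoint.
\item They are compatible with Serre duality $B(K\otimes\Ll^{-1})\cong B(\Ll)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
An isomorphism takes a local generator to a local generator, which gives (1).

For (2) it suffices to treat two prime divisors. If they are equal, the statement is the definition. If they are disjoint, $\Ll(Y+Y')/\Ll$ is a direct sum, and the order of the two steps affects only the sign.

For (3) let $Y$ be prime. Up to parity, the sequences
$$
0\to\Ll(-Y)\to\Ll\to\Ll|_Y\to0,\qquad
0\to K\Ll^{-1}\to K\Ll^{-1}(Y)\to K\Ll^{-1}(Y)|_Y\to0
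$$
are Serre dual, and their last terms are paired by the residue. Choose generators with $\sigma\sigma'=x^{-1}[dx\,|\,d\theta]$. Then $(\sigma,\theta\sigma)$ is dual to $(\theta\sigma',\sigma')$, so the two copies of $\delta_Y$ correspond.
\end{proof}

\begin{lem}[\cite{Vor,FKP2}]\label{indep}
For a smooth family, the isomorphism $B(K^3)\cong\lambda^{-5}$ of Section \ref{defmu} is independent of $\nu$ up to sign.
\end{lem}

\begin{proof}
The proof of Lemma \ref{exist}, with $E$ a sum of general prime divisors, gives sections whose divisors avoid any given finite subset of $X_o$. It therefore suffices to compare two sections $\nu,\nu'$ with disjoint divisors $Y,Y'$. For an even line bundle $\Ll$, they give
$$
B(\Ll)\,\beta(Y)\cong B(\Ll\otimes K)\cong B(\Ll)\,\beta(Y').
$$
This defines an isomorphism $c_\Ll:\beta(Y)\cong\beta(Y')$.

By Lemma \ref{iota}(1), $c_\Ll$ depends only on the isomorphism class of $\Ll$. By (1) and (2), $c_{\Ll(Y'')}\doteq c_\Ll$ whenever $Y''$ is disjoint from $Y$ and $Y'$. Take for $Y''$ the divisor of a third section of $K$. We get $c_\oo\doteq c_K\doteq c_{K^2}$. So the two identifications of $B(K^3)$ with $\lambda\beta(Y)^3$ and $\lambda\beta(Y')^3$ differ by $\pm c_\oo^3$. Since $\kappa_\nu=\kappa_{\nu'}c_\oo$, the result follows.
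\end{proof}

\begin{lem}\label{lagr}
Let $W$ be free with even basis vectors $w_k^0$ and odd basis vectors $w_k^1$, $1\leq k\leq m$, paired as in \eqref{pairing}. Let $V\subset W$ be an isotropic subbundle of rank $p\,|\,m-p$. Then there is a set $I$ of $p$ indices such that the coefficients of $w_k^0$ for $k\in I$, and of $w_k^1$ for $k\notin I$, trivialize $V$ near $o$.
\end{lem}

\begin{proof}
It suffices to work on the fiber $V_o=V^0\oplus V^1$. Choose $I$ so that $V^0$ projects isomorphically onto the span of the $w_k^0$ with $k\in I$. Suppose that $v\in V^1$ has zero coefficients outside $I$. Since $v$ is orthogonal to $V^0$, its coefficients in $I$ vanish as well. So $V^1$ injects into the span of the $w_k^1$ with $k\notin I$. Both spaces have dimension $m-p$.
\end{proof}

\end{document}
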